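\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ad}{a^\dagger}
\newcommand{\bd}{b^\dagger}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\Hg}{H_{\min,g}}

\title{\bf Eigenstates and form factors of a\\ superintegrable quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantized cubic Szeg\H{o} equation, or G\'erard-Grellier Hamiltonian, is known to have an integer spectrum, but its general eigenvectors have only been available through recursive algorithms. We embed it in a one-parameter family of field theories, in which the Szeg\H{o} field is coupled to a quantum Benjamin-Ono field, and solve the whole family. The eigenstates are limits of Macdonald polynomials at $q\to1$, $t\to-1$. We find their energies and norms, the eigenvalues of the conserved hierarchies, an operator solution of the Heisenberg equations, and the matrix elements of every field mode as finite sums over Young tableaux. At zero coupling, this gives closed formulas for all G\'erard-Grellier eigenvectors and an explicit Jordan-Wigner-type expression for the bosonic modes in terms of lattice fermions, two problems left open by De Clerck, Evnin and Vinet.
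\end{abstract}

\section{Introduction}

This paper is devoted to the Hamiltonian
\beq\label{Hg}
H_g= H+\sum_{m\ge1}\left(v_m^\dagger\rho_m+\rho_m^\dagger v_m\right)+(g^2-1)\sum_{m\ge1}m\,\bd_mb_m,\qquad
H=\frac12\sum_{n+m=k+l}\ad_n\ad_ma_ka_l,
\eeq
where $a_n$ ($n\ge0$) and $b_m$ ($m\ge1$) are independent canonical bosonic modes, $g\ge 0$, and
\beq
\rho_m=\sum_{n\ge0}\ad_na_{n+m},\qquad v_m=g\sqrt m\,b_m,\qquad R_m=\rho_m+v_m.
\eeq
It describes chiral bosons with contact interactions whose density is coupled to chiral phonons. The particle number $N=\sum\ad_na_n$ and the momentum $M=\sum n\,\ad_na_n+\sum m\,\bd_mb_m$ are conserved, and split the Fock space into finite-dimensional $(N,M)$-blocks.

At $g=0$ the phonons decouple and leave the G\'erard-Grellier (GG) Hamiltonian $H$, the quantization of the cubic Szeg\H{o} equation \cite{GG,GG2}. Its integer spectrum was observed numerically in \cite{EP}, and the commuting operator
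\beq
H_{\min}=\sum_{n+m=k+l}\min(n,m,k,l)\,\ad_n\ad_ma_ka_l+\sum_k k^2\ad_ka_k
\eeq
was found in \cite{bound}. De Clerck and Evnin \cite{DE1} proved that $[H,H_{\min}]=0$, constructed a quantum Lax pair and several families of eigenvectors, and pointed to similarities with the quantum Benjamin-Ono system, which is solved by Jack polynomials \cite{NS}. They then obtained the full spectrum from a triangular basis \cite{DE2}, with the eigenvectors given by a Gram-Schmidt process. With Vinet \cite{DEV}, they constructed Cherednik operators, built the eigenvectors recursively, and labelled them by configurations of lattice fermions. Closed formulas for the eigenfunctions, and an explicit relation between $a_n$ and these fermions, are left as open problems in \cite{DEV}.

We shall solve both problems by solving (\ref{Hg}) at all $g$. The phonons also explain the similarities noticed in \cite{DE1}, since $H_g$ commutes with
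\begin{align}
\Hg&=H_{\min}-g^2\sum_n n(n-1)\ad_na_n+2\sum_{m,n\ge1}n\left(v_m^\dagger\ad_na_{n+m}+\mathrm{h.c.}\right)+H_{BO},\label{Hming}\\
H_{BO}&=g\sum_{m,n\ge1}\sqrt{mn(m+n)}\left(\bd_m\bd_nb_{m+n}+\mathrm{h.c.}\right)+\sum_{m\ge1}\left[(1-g^2)m^2+g^2m\right]\bd_mb_m.\nonumber
\end{align}
At $N=0$ only $H_{BO}$ is left. Up to normalization and a multiple of $M$, it is the quantum Benjamin-Ono Hamiltonian with Jack parameter $1/g^2$.

Our main result is as follows. For each $g>0$ there is an orthonormal basis $|\la\rangle$ of the Fock space, labelled by all partitions $\la=(\la_1\ge\la_2\ge\cdots)$, on which $N$, $M$, $H_g$ and $\Hg$ take the values
\begin{align}
N&=\sum_{k\ge1}(\la_{2k-1}-\la_{2k}),\qquad M=\sum_{k\ge1}\la_{2k},\label{NM}\\
E_\la&=\frac12\sum_{k\ge1}\left[\la_{2k-1}(\la_{2k-1}-1)-\la_{2k}(\la_{2k}+1)\right]+g^2\sum_{k\ge1}k(\la_{2k}-\la_{2k+1}),\label{E}\\
E^{\min}_\la&=\sum_{k\ge1}\la_{2k}\left[\la_{2k}-2g^2(k-1)\right].\label{Emin}
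\end{align}
The spectra are thus integer whenever $g^2$ is. To describe the states, set $\kappa=g^2/2$ and call a box $s=(i,j)$ of a Young diagram odd or even according to the parity of its row $i$. If the box has $\mathsf a$ boxes to its right and $\mathsf l$ boxes below it, define its content and hook weight by
\beq\label{hook}
\xi(s)=j-1-\kappa(i-1),\qquad
h_\la(s)=\begin{cases}\mathsf a+1+\kappa\mathsf l,&\mathsf l\text{ even},\\ 1/[\mathsf a+\kappa(\mathsf l+1)],&\mathsf l\text{ odd}.\end{cases}
\eeq
When $\la$ is $\mu$ with one box added, let
\beq\label{T}
T_{\la/\mu}=\Bigg[\prod_{s\text{ left of the box}}\frac{h_\la(s)}{h_\mu(s)}\prod_{s\text{ above the box}}\frac{h_\mu(s)}{h_\la(s)}\Bigg]^{1/2}.
\eeq
Then all matrix elements of the fields are given by
\beq\label{FF}
\left.\begin{aligned}&\langle\la|\ad_n|\mu\rangle&&(r=2n+1)\\&\langle\la|R_n^\dagger|\mu\rangle&&(r=2n)\end{aligned}\right\}
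=(-1)^n\sum\frac{T_1T_2\cdots T_r}{\prod_{k=1}^{r-1}(\xi_{k+1}-\xi_k-1+\kappa)}.
\eeq
The sum runs over all ways of growing $\mu$ into $\la$ by adding $r$ boxes one at a time, in the order odd, even, odd, and so on. Here $\xi_k$ and $T_k$ refer to the $k$th step, and no denominator vanishes. As $g\to0$, every term has a finite limit, and the states labelled by strict partitions (those with distinct parts) become the GG eigenbasis. The resulting fermionization formula is (\ref{JW}).

Along the way we identify $|\la\rangle$ with a limit of a Macdonald polynomial, compute its norm, and diagonalize the higher conserved operators, including the tower $J_{2n}$ proposed in \cite{DE1}. The eigenvalues of $H$ and $H_{\min}$ at $g=0$ are those of \cite{DE2,DEV}, and the spectral theory at $N=0$ is that of \cite{NS,MM}; we claim no novelty for these. We also borrow three ideas. Degenerating Macdonald polynomials at roots of unity goes back to Uglov \cite{Uglov}, who sends $q$ and $t$ to the same root. Our decomposition of the Lax operator adapts the one of Mickler and Moll \cite{MM} for Jack polynomials. Tableau sums of the shape (\ref{FF}) are familiar from the work of Negu\c{t} \cite{Negut} on the shuffle algebra.

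We assume $g>0$ until section~\ref{secGG}.

\section{Eigenstates from Macdonald polynomials}\label{secMac}

We first recall what we need from \cite[Ch.~VI]{Mac}. The Macdonald polynomials $P_\la(q,t)$ form a basis of the ring generated by the power sums $p_k$, with coefficients rational in $q$ and $t$. For real $|q|,|t|<1$, consider the scalar product in which $p_k/\nu_k$, with $\nu_k^2=k(1-q^k)/(1-t^k)$, are canonical creation operators. The $P_\la$ are orthogonal, and
\beq\label{Macnorm}
\|P_\la\|^2=\prod_{s\in\la}\omega_\la(s),\qquad\omega_\la(s)=\frac{1-q^{\mathsf a+1}t^{\mathsf l}}{1-q^{\mathsf a}t^{\mathsf l+1}}.
\eeq
They obey the Pieri rule
\beq\label{Pieri}
p_1P_\mu=\sum_{\la=\mu+\text{box}}P_\la\prod_{s\text{ above the box}}\frac{\omega_\mu(s)}{\omega_\la(s)}.
\eeq
They are also eigenvectors \cite{AMOS,FHHSY} of the $z^0$ coefficient $\eta_0$ of
\beq
\eta(z)=\exp\Big[\sum_{k\ge1}\frac{1-t^{-k}}{k}p_kz^k\Big]\exp\Big[-\sum_{k\ge1}(1-q^k)z^{-k}\frac{\partial}{\partial p_k}\Big],
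\eeq
with eigenvalues
\beq\label{etaval}
\eta_\la=1-(1-q)(1-t^{-1})\sum_{(i,j)\in\la}q^{j-1}t^{1-i}.
\eeq

We now put
\beq\label{ident}
q=e^{-\ep},\qquad t=-e^{-\kappa\ep},\qquad p_{2n+1}=(-1)^n\nu_{2n+1}\ad_n,\qquad p_{2m}=(-1)^m\nu_{2m}\bd_m,
\eeq
with $\ep>0$. This identifies the symmetric functions unitarily with our Fock space, and their degree with $N+2M$. Consider the unit vectors $\hat P_\la=P_\la/\|P_\la\|$. The squares of their Fock components are rational in $q$ and $t$, hence meromorphic near $\ep=0$, and they are bounded by 1 for $\ep>0$. Each component therefore has a fixed sign at small $\ep$ and converges. The limits
\beq
|\la\rangle=\lim_{\ep\to0}\hat P_\la
\eeq
form an orthonormal basis in each degree.

To see which operators they diagonalize, rescale $z$, which does not affect $\eta_0$:
\beq\label{vertex}
\eta(i|t|^{1/2}z)=\;:\!e^{i\Phi-\chi}\!:\,,\qquad
\begin{aligned}\Phi&=\textstyle\sum_{n\ge0}\gamma_{2n+1}\left(\ad_nz^{2n+1}+a_nz^{-2n-1}\right),\\
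\chi&=\textstyle\sum_{m\ge1}\gamma_{2m}\left(\bd_mz^{2m}+b_mz^{-2m}\right).\end{aligned}
\eeq
Here $\gamma_k^2=(1-q^k)(1-t^k)/(k|t|^k)$, so that
\beq
\gamma_{2n+1}^2=2\ep+(\kappa-1)(2n+1)\ep^2+O(\ep^3),\qquad\gamma_{2m}=\ep g\sqrt m+O(\ep^2).
\eeq
Odd powers of $\Phi$ contain only odd powers of $z$, and $\chi$ has no constant term. Up to $O(\ep^3)$, just four terms contribute to $\eta_0-1$. Writing $M=M_a+M_b$ for the two contributions to the momentum, their $N$-conserving parts are
\begin{align*}
-\tfrac12:\!\Phi^2\!:\;&\to\;-2\ep N+\ep^2(1-\kappa)(N+2M_a),&\tfrac1{24}:\!\Phi^4\!:\;&\to\;2\ep^2H,\\
\tfrac12:\!\Phi^2\chi\!:\;&\to\;2\ep^2\textstyle\sum_m(v_m^\dagger\rho_m+\rho_m^\dagger v_m),&\tfrac12:\!\chi^2\!:\;&\to\;\ep^2g^2M_b.
\end{align*}
Hence, in each degree,
\beq\label{etaexp}
\eta_0=1-2\ep N+\ep^2\left[2H_g+(1-\kappa)(N+2M)+W\right]+O(\ep^3),
\eeq
where $W$ only connects states with different $N$. Expanding (\ref{etaval}) gives
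\beq
\eta_\la=1-2\ep N_\la+\ep^2\Big[2\sum_{s\in\la}(-1)^{i-1}\xi(s)+(1-\kappa)N_\la\Big]+O(\ep^3),\qquad N_\la=\sum_{s\in\la}(-1)^{i-1}.
\eeq

Divide the equation $(\eta_0-\eta_\la)\hat P_\la=0$ by $\ep$ and let $\ep\to0$. This gives $N|\la\rangle=N_\la|\la\rangle$, and (\ref{NM}) follows because $N+2M$ is the number of boxes. Next, project the same equation on the subspace $N=N_\la$, which removes the term of order $\ep$ exactly, and divide by $\ep^2$. In the limit $W$ drops out, and $|\la\rangle$ is an eigenvector of $H_g$ with
\beq\label{Ebox}
E_\la=\sum_{s\text{ odd}}\xi(s)-\sum_{s\text{ even}}\left[\xi(s)+1-\kappa\right].
\eeq
Summing along the rows yields (\ref{E}).

The norms come from the same limit. We have $\omega_\la(s)\sim(\ep/2)^{\pm1}h_\la(s)$, with the upper sign for even $\mathsf l$. The number of boxes with even $\mathsf l$ exceeds the number with odd $\mathsf l$ by the number of columns of odd length, which is $N$. Therefore
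\beq\label{norm}
\Psi_\la\equiv\lim_{\ep\to0}\,(2/\ep)^{N/2}P_\la=\|\Psi_\la\|\,|\la\rangle,\qquad\|\Psi_\la\|^2=\prod_{s\in\la}h_\la(s).
\eeq

\section{Ladder operators}\label{secladder}

Consider $\ad_0$ together with
\beq
K=\sum_{n\ge0}R^\dagger_{n+1}a_n=\sum_{m,n\ge0}\ad_{m+n+1}a_ma_n+\sum_{n\ge0}v^\dagger_{n+1}a_n,
\eeq
which reduces at $g=0$ to the operator $K_-$ of \cite{DE1}. We claim that each of them adds exactly one box:
\beq\label{ladder}
\ad_0|\mu\rangle=\sum_{\la=\mu+\text{odd box}}T_{\la/\mu}|\la\rangle,\qquad
K|\mu\rangle=\sum_{\la=\mu+\text{even box}}T_{\la/\mu}|\la\rangle.
\eeq

Since $p_1=\nu_1\ad_0$, and the added box has $\omega_\la=\nu_1^2$, equations (\ref{Macnorm}) and (\ref{Pieri}) show that $\langle\hat P_\la|\ad_0|\hat P_\mu\rangle$ is given by (\ref{T}) with $h$ replaced by $\omega$. It vanishes unless $\la$ is $\mu$ plus one box. The powers of $\ep/2$ cancel along the row of the new box. If that row is the $i$th, the values of $\mathsf l$ above the box change from $0,\ldots,i-2$ to $1,\ldots,i-1$. The matrix element therefore tends to $T_{\la/\mu}$ for odd $i$, and behaves as $(\ep/2)T_{\la/\mu}$ for even $i$. This proves the first formula.

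For the second, note that $[\eta_0,\ad_0]$ is $i\gamma_1$ times the $z^1$ coefficient of (\ref{vertex}). Thus
\beq
[\eta_0,\ad_0]+\gamma_1^2\ad_0=\gamma_1\Big[:\!\tfrac16\Phi^3+\Phi\chi\!:\Big]_{z^1}+O(\ep^3).
\eeq
The part of the right-hand side that lowers $N$ by one is $2\ep^2K+O(\ep^3)$. Take the matrix element between $\hat P_\la$ and $\hat P_\mu$ with $N_\la=N_\mu-1$. Since $\eta_\la-\eta_\mu+\gamma_1^2\sim4\ep$, the left-hand side is $2\ep^2T_{\la/\mu}+o(\ep^2)$ if $\la$ is $\mu$ plus an even box, and zero otherwise. This completes the proof of (\ref{ladder}).

\section{The Benjamin-Ono partner}\label{secBO}

We now prove that $\Hg$ coincides with the diagonal operator $\hat E^{\min}$ whose eigenvalues are (\ref{Emin}). In particular, $[H_g,\Hg]=0$.

Both operators annihilate the vacuum. Both commute with $\ad_0$, because $\Hg$ does not involve mode 0 and (\ref{Emin}) does not involve odd rows. Now add $2H_g+2(1-g^2)M+N$ to each of them. In the case of $\hat E^{\min}$, the resulting eigenvalue is $\sum_k\la_{2k-1}[\la_{2k-1}-2g^2(k-1)]$. It does not involve even rows, so the sum commutes with $K$. In the case of $\Hg$, the result is $\Hg$ itself with every $a_n$ renamed $a_{n-1}$. The same renaming turns
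\beq\label{Jt}
\tilde J=\sum_{k,l\ge1}\ad_{k+l}a_ka_l+\sum_{m\ge1}v_m^\dagger a_m
\eeq
into $K$, and we verify in Appendix~\ref{appBO} that $[\Hg,\tilde J]=0$.

The Hermitian operator $\Hg-\hat E^{\min}$ thus commutes with $\ad_0$ and $K$. From
\beq
[K,\ad_n]=2\rho^\dagger_{n+1}+v^\dagger_{n+1},\qquad[2\rho_1^\dagger+v_1^\dagger,\ad_n]=2\ad_{n+1},
\eeq
it commutes with all $\ad_n$, hence with all $a_n$ and $\rho_m^\dagger$, and hence with all $\bd_m$. Since it annihilates the vacuum, it is zero.

\section{Quantum Lax pair}\label{seclax}

Consider the extended space of sequences $(\psi_0,\psi_1,\ldots)$ of Fock states, with the shift $S(\psi_0,\psi_1,\ldots)=(0,\psi_0,\psi_1,\ldots)$ and the operator $D_{nl}=n\delta_{nl}$. With the conventions $v_{-m}=v_m^\dagger$, $v_0=0$, $R_{-m}=R_m^\dagger$ and $R_0=N$, define the Hermitian operators
\beq\label{Lax}
\cL_{nl}=\sum_{k\ge0}\ad_{l+k}a_{n+k}+v_{n-l}+(1-g^2)n\delta_{nl},\qquad\cM_{nl}=R_{n-l},\qquad\HH=H_g+\cM.
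\eeq
At $g=0$ this is the Lax pair of \cite{DE1}, while at $N=0$, $\cL$ is the Lax operator of \cite{NS}. These operators preserve the finite-dimensional extended blocks with fixed $N$ and $M+D$, so their functions need no regularization. Appendix~\ref{appLax} establishes the Lax equation
\beq\label{Laxeq}
[\HH,\cL]=0.
\eeq

We shall also use $\tL=S^\dagger\cL S$ and three maps from the Fock space to the extended space,
\beq
\ve\psi=(\psi,0,0,\ldots),\qquad\va\psi=(a_0\psi,a_1\psi,\ldots),\qquad\vr\psi=(R_1\psi,R_2\psi,\ldots).
\eeq
They satisfy $\ve^\dagger\va=a_0$, $\va^\dagger\vr=K^\dagger$, $\cL\ve=\cM\ve$ and $\vr=S^\dagger\cL\ve$. From (\ref{Lax}) and $SS^\dagger=1-\ve\ve^\dagger$,
\begin{align}
\tL&=\cL+2-g^2-\va\va^\dagger,\label{rank1}\\
S^\dagger\cL-\tL S^\dagger&=\vr\ve^\dagger=S^\dagger\HH-\HH S^\dagger.\label{rank2}
\end{align}
Furthermore,
\beq\label{inter}
\HH\,\va=\va H_g,\qquad(\HH-\cL)\,\ve=\ve H_g,\qquad(\HH-\tL)\,\vr=\vr H_g.
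\eeq
The first relation is the equation of motion $[a_n,H_g]=\sum_lR_{n-l}a_l$, and the second is $\cL\ve=\cM\ve$. The third follows by applying $S^\dagger\cL$ to the second, since (\ref{rank2}) gives $S^\dagger(\HH-\cL)=(\HH-\tL)S^\dagger$. By (\ref{rank1}) and the first relation, $\HH$ also commutes with $\tL$.

These identities solve the Heisenberg equations. They imply $e^{i\tau\HH}S^\dagger e^{-i\tau\HH}=e^{i\tau\tL}S^\dagger e^{-i\tau\cL}$, and since $a_n=\ve^\dagger S^{\dagger n}\va$,
\beq\label{explicit}
e^{i\tau H_g}a_ne^{-i\tau H_g}=\ve^\dagger e^{-i\tau\cL}e^{i\tau\HH}S^{\dagger n}e^{-i\tau\HH}\va=\ve^\dagger\left(e^{-i\tau\cL}e^{i\tau\tL}S^\dagger\right)^ne^{-i\tau\cL}\,\va.
\eeq
The classical explicit formula of G\'erard and Grellier \cite{GG2}, whose derivation we have followed, thus holds as an operator identity at every $g$.

\section{Conservation laws}\label{seccons}

We consider the generating functions
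\beq
G(z)=\ve^\dagger(z-\cL)^{-1}\ve,\qquad Y(z)=1+\va^\dagger(z-\cL)^{-1}\va,
\eeq
and the operators $J_1=a_0$, $J_{2n+1}=[J_{2n-1},H_g]$, $J_{2n}=[J_{2n+1},\ad_0]$, defined as in \cite{DE1}. Our aim is to show that $G$, $Y$ and $J_{2n}$ are diagonal in the basis $|\la\rangle$, and to find their eigenvalues.

Call a pair $e=(\mu,\la)$ of diagrams, with $\la=\mu+\text{box}$, an edge that starts at $\mu$ and ends at $\la$. It inherits the parity and the content $\xi_e$ of the box, and we write $T_e=T_{\la/\mu}>0$. By (\ref{Ebox}),
\beq
x_e\equiv E_\la-E_\mu=\xi_e\quad(e\text{ odd}),\qquad y_e\equiv E_\mu-E_\la=\xi_e+1-\kappa\quad(e\text{ even}).
\eeq
Edges with a common start, or a common end, have distinct contents. Equation (\ref{inter}) shows that only the eigenspace $\cL=E_\la-E_\mu$ can connect $\va|\la\rangle$ with $\ve|\mu\rangle$. Likewise, only $\tL=E_\mu-E_\la$ can connect $\vr|\la\rangle$ with $\va|\mu\rangle$. For any function $F$, (\ref{ladder}) then gives
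\beq\label{key}
\langle\mu|\ve^\dagger F(\cL)\va|\la\rangle=F(x_e)T_e,\qquad\langle\mu|\va^\dagger F(\tL)\vr|\la\rangle=F(y_e)T_e,
\eeq
where the first expression is zero unless $e=(\mu,\la)$ is an odd edge, and the second is zero unless it is an even edge.

It follows from (\ref{inter}) that $J_{2n+1}=\ve^\dagger\cL^n\va$. Using $[\cL,\ad_0]=\ve\va^\dagger$ and $[\va,\ad_0]=\ve$, we obtain
\beq\label{Jgen}
\sum_{n\ge0}J_{2n}z^{-n-1}=[\ve^\dagger(z-\cL)^{-1}\va,\ad_0]=G(z)Y(z).
\eeq
This operator is diagonal. Indeed, an off-diagonal element of the commutator must add one box $s$ and remove another box $s'$. By (\ref{key}), both orders of these operations carry the same factor $1/(z-\xi(s'))$, and what multiplies it is an off-diagonal element of $[a_0,\ad_0]=1$.

We show by induction on $N$ that $G$ and $Y$ are separately diagonal. At $N=0$ this is clear, since $Y=1$. Suppose that $G$ is diagonal at particle number $N$. For each odd edge $e=(\mu,\la)$ with $N_\mu=N$, project $\ve|\mu\rangle$ on the eigenspace $\cL=x_e$. The projection is nonzero by (\ref{key}), and we denote it by $\sqrt{G_e}\,|e\rangle$ with $|e\rangle$ a unit vector. These vectors are orthogonal, because $\ve^\dagger F(\cL)\ve$ is diagonal.

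They are also complete. The number of odd edges starting at $\mu$ is one plus the number of distinct positive even column lengths of $\mu$. Deleting a column of length $2m$ is a bijection from the diagrams in block $(N,M)$ that have such a column to all diagrams in block $(N,M-m)$. The number of odd edges starting in block $(N,M)$ is therefore $\sum_{m=0}^M\dim(N,M-m)$, which is the dimension of the extended block. With (\ref{key}), we conclude that
\beq\label{oddexp}
\ve|\mu\rangle=\sum_{e\text{ odd, from }\mu}\sqrt{G_e}\,|e\rangle,\qquad\va|\la\rangle=\sum_{e\text{ odd, to }\la}\sqrt{Y_e}\,|e\rangle,\qquad G_eY_e=T_e^2.
\eeq
The second expansion makes $Y$ diagonal at particle number $N+1$. By (\ref{Jgen}), so is $G$, and the induction closes.

To treat $\tL$, we use the Schur complement formula and (\ref{rank1}):
\beq\label{inverse}
G(z)^{-1}=z-N-\vr^\dagger(z-\tL)^{-1}\vr,\qquad Y(z)^{-1}=1-\va^\dagger(z+2-g^2-\tL)^{-1}\va.
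\eeq
In particular, $\vr^\dagger F(\tL)\vr$ is diagonal. For each even edge $f=(\mu,\la)$, let $\sqrt{G_f}\,|f\rangle$ be the projection of $\vr|\la\rangle$ on $\tL=y_f$. As before, the $|f\rangle$ are orthonormal. There is one even edge ending at $\la$ for each distinct positive even column length, so the same count, applied to block $(N,M+1)$, shows that they form a second basis. We get
\beq\label{evenexp}
\vr|\la\rangle=\sum_{f\text{ even, to }\la}\sqrt{G_f}\,|f\rangle,\qquad\va|\mu\rangle=\sum_{f\text{ even, from }\mu}\sqrt{Y_f}\,|f\rangle,\qquad G_fY_f=T_f^2.
\eeq

All the weights in (\ref{oddexp}) and (\ref{evenexp}) are positive, so we now know all poles and zeros of the eigenvalues $G_\la(z)$ and $Y_\la(z)$. The poles of $G_\la$ are $x_e$ for odd edges from $\la$, and its zeros are $y_f$ for even edges to $\la$. The poles of $Y_\la$ are $x_e$ for odd edges to $\la$, and its zeros are $y_f-2+g^2$ for even edges from $\la$.

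To write the result compactly, fix an integer $L>\la_1$ and give column $j\le L$, of length $\la'_j\ge0$, the position
\beq\label{pos}
u_j=j-1-g^2\lfloor\la'_j/2\rfloor.
\eeq
Let $\bS$ and $\bar\bS$ be the sets of positions of the columns of odd and even length, respectively. Then
\beq\label{GY}
G_\la(z)=\frac1{z-L}\prod_{u\in\bar\bS}\frac{z-1-u}{z-u},\qquad Y_\la(z)=\prod_{u\in\bS}\frac{z+1-u}{z-u}.
\eeq
Indeed, the products telescope over each group of equal columns and leave exactly the poles and zeros just listed, with the correct behavior at infinity. By (\ref{Jgen}) and (\ref{GY}), all $J_{2n}$ and $\ve^\dagger\cL^n\ve$ commute with each other and with $H_g$, and their eigenvalues are polynomials in $g^2$ with integer coefficients.

\section{Matrix elements of the fields}\label{secFF}

Since $a_n=\ve^\dagger S^{\dagger n}\va$ and $R_n=\ve^\dagger S^{\dagger(n-1)}\vr$, it remains to express $S^\dagger$, and the change of basis from $|f\rangle$ to $|e\rangle$, in terms of edges. Below, $e$ is always odd and $f$ even.

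The span of the odd edges ending at $\nu$ is invariant under $\cL$ and $\va\va^\dagger$, and hence under $\tL$. It contains $\va|\nu\rangle$, so it contains all even edges starting at $\nu$. Thus $\langle e|f\rangle=0$ unless $e$ ends where $f$ starts, in which case (\ref{rank1}) gives
\beq\label{O}
(x_e-y_f+2-g^2)\,\langle e|f\rangle=\sqrt{Y_eY_f}.
\eeq
Similarly, (\ref{rank2}) shows by induction on $k$ that $S^\dagger\cL^k\ve|\nu\rangle$ is a combination of the vectors $\tL^j\vr|\nu\rangle$. Thus $\langle f|S^\dagger|e\rangle=0$ unless $f$ ends where $e$ starts, in which case
\beq\label{U}
(x_e-y_f)\,\langle f|S^\dagger|e\rangle=\sqrt{G_eG_f}.
\eeq
The right-hand sides are positive, so neither bracket vanishes. Inserting complete sets of states, we find
\beq\label{chain}
\langle\mu|a_n|\la\rangle=\sum\sqrt{G_{e_n}}\,\langle e_n|f_n\rangle\langle f_n|S^\dagger|e_{n-1}\rangle\cdots\langle e_1|f_1\rangle\langle f_1|S^\dagger|e_0\rangle\sqrt{Y_{e_0}},
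\eeq
where $e_0,f_1,e_1,\ldots,e_n$ is a chain of edges descending from $\la$ to $\mu$. Each edge collects the factor $\sqrt{GY}=T$. The bracket in (\ref{O}) is $-(\xi_f-\xi_e-1+\kappa)$, and the one in (\ref{U}) is $\xi_e-\xi_f-1+\kappa$. This is (\ref{FF}) for $\ad_n$. Starting instead from the expansion of $\vr|\la\rangle$ in (\ref{evenexp}) gives (\ref{FF}) for $R_n^\dagger$.

Applying (\ref{FF}) repeatedly to the vacuum yields the eigenvectors themselves. For instance, their components without phonons are
\beq\label{SYT}
\langle\la|\ad_{n_N}\cdots\ad_{n_1}|0\rangle=(-1)^M\sum_{\text{tableaux}}\frac{\prod_kT_k}{\prod'_k(\xi_{k+1}-\xi_k-1+\kappa)}.
\eeq
Here the numbers $1,\ldots,N+2M$ are cut into consecutive segments of lengths $2n_1+1,\ldots,2n_N+1$. The sum is over standard Young tableaux of shape $\la$ in which each segment occupies odd and even rows alternately, beginning with an odd one. The primed product runs over those $k$ for which $k$ and $k+1$ lie in the same segment.

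\section{Back to the G\'erard-Grellier Hamiltonian}\label{secGG}

We now send $g\to0$. Let $\la$ be strict, and remove the last box of its last row to get a strict partition $\mu$. Let $\mathcal O$ be $\ad_0$ or $K$ according to the parity of this box. By (\ref{ladder}),
\beq\label{rec}
|\la\rangle=\frac1{T_{\la/\mu}}\prod_{\hat\la\ne\la}\frac{H_g-E_{\hat\la}}{E_\la-E_{\hat\la}}\;\mathcal O|\mu\rangle,
\eeq
where $\hat\la$ runs over $\mu$ plus a box of the same parity. This recursion is regular at $g=0$. The denominators become differences of distinct column numbers, and the hook weights stay finite and nonzero because $\mathsf a=0$ implies $\mathsf l=0$ in a strict partition. At $g=0$, none of the operators in (\ref{rec}) creates phonons. The strict states therefore converge to orthonormal states of the $a$-modes alone. They are complete by Euler's theorem that partitions into distinct parts and into odd parts are equinumerous.

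All GG eigenvectors are thus given by (\ref{SYT}) at $g\to0$. They can also be written as
\beq\label{GGMac}
\Psi_\la=\lim_{\ep\to0}\,(2/\ep)^{N/2}P_\la(e^{-\ep},-1),\qquad p_{2n+1}=(-1)^n(2n+1)\sqrt{\ep/2}\;\ad_n,
\eeq
with
\beq\label{GGnorm}
\|\Psi_\la\|^2=\prod_{s\in\la,\ \mathsf l\text{ even}}(\mathsf a+1)\Big/\prod_{s\in\la,\ \mathsf l\text{ odd}}\mathsf a.
\eeq
To justify (\ref{GGMac}), let $t\to-1$ at fixed $q$. For strict $\la$, the norm (\ref{Macnorm}) stays finite and nonzero while $\nu_{2m}$ diverges. Hence $P_\la(q,-1)$ exists and involves only odd power sums, and these polynomials form an orthogonal basis of the ring of odd power sums. Sections~\ref{secMac} and \ref{secladder} apply in that ring with $\kappa=0$ and $\chi=0$, and lead to the same recursion (\ref{rec}). As an example, $P_{(2,1)}(q,-1)=(p_1^3-p_3)/3$ gives $\Psi_{(2,1)}=\ad_1|0\rangle$.

At $g=0$, the positions of the odd columns form the set
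\beq
\bS=\bigcup_k\{\la_{2k},\la_{2k}+1,\ldots,\la_{2k-1}-1\},
\eeq
and this is a bijection between strict partitions and finite sets of nonnegative integers. Equation (\ref{GY}) becomes $zG_\la(z)=\prod_{u\in\bS}(z-u)/(z-u-1)$. This is the product formula of \cite{DEV}, whose Cherednik operator for an added particle acts on our extended space as $\cL$. It determines $\bS$, so $\bS$ is the fermion configuration of \cite{DEV}. The tower of \cite{DE1} has the integer eigenvalues generated by
\beq
\sum_{n\ge0}J_{2n}z^{-n-1}=\frac1z\prod_{u\in\bS}\frac{z-u+1}{z-u-1}.
\eeq

We turn to the fermionization of $a_n$. The chains in (\ref{chain}) may pass through partitions that are not strict, and then both $T_k$ and the denominators in (\ref{FF}) may vanish as $g\to0$. To take the limit, we return to $g>0$ and read off the weights as residues of (\ref{GY}) and of its inverses. Let $u$ and $w$ be the positions of the columns affected by $e$ and $f$, in the diagram where these edges meet. Then $\langle e|f\rangle=O(u,w)$ and $\langle f|S^\dagger|e\rangle=U(w,u)$, with
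\begin{align}
O(u,w)&=\mathrm{sgn}(u-w+\tfrac12)\Bigg[\prod_{u'\in\bS\setminus u}\frac{w-1-u'}{u-u'}\prod_{u'\in\bS\setminus w}\frac{u+1-u'}{w-u'}\Bigg]^{1/2},\label{Ouw}\\
U(w,u)&=\mathrm{sgn}(u-w-\tfrac12)\Bigg[\frac{L-1-w}{L-u}\prod_{u'\in\bar\bS\setminus u}\frac{w+1-u'}{u-u'}\prod_{u'\in\bar\bS\setminus w}\frac{u-1-u'}{w-u'}\Bigg]^{1/2}.\label{Uwu}
\end{align}
The brackets in (\ref{O}) and (\ref{U}), which are $u-w+1$ and $u-w-1$, have cancelled against factors of the residues. The signs are those of the brackets, because distinct positions differ by at least 1. The outer weights in (\ref{chain}) are $Y_{e_0}=A(u_0)$ and $G_{e_n}=B(u_n)$, evaluated on $\la$ and $\mu$ respectively, where $u_k$ now denotes the position of the column of $e_k$ and
\beq\label{AB}
A(u)=\prod_{u'\in\bS\setminus u}\frac{u+1-u'}{u-u'},\qquad B(u)=\frac1{L-u}\prod_{u'\in\bar\bS\setminus u}\frac{u-1-u'}{u-u'}.
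\eeq
No denominator here is smaller than 1 in modulus. Every term of (\ref{chain}) therefore has a limit at $g=0$, and this limit depends only on the successive sets $\bS$.

Removing an odd box deletes an element of $\bS$, and removing an even box inserts one. We may sum over all sequences of such deletions and insertions, because the first step that fails to remove a corner of the diagram has zero weight. To see this at $g>0$, note that an odd column $u$ has no corner precisely when $u+1\in\bS$. Then $A(u)=0$, and also $O(u,w)=0$, since a legitimate previous step has $w-1\notin\bS$. An even column $w$ has no corner precisely when $w+1\in\bar\bS\cup\{L\}$. Then $U(w,u)=0$, since a legitimate previous step has $u-1\notin\bar\bS$. These zeros persist at $g=0$. Finally, for strict $\la$, chains that end at a non-strict $\mu$ sum to zero in the limit, because $a_n|\la\rangle$ tends to a combination of strict states.

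Let $c_u$ be the lattice fermions, and let $\sigma_u=(-1)^{\sum_{u'<u}c^\dagger_{u'}c_{u'}}c_u$ be the operator that empties site $u$ without a sign. Regard (\ref{Ouw})--(\ref{AB}) as diagonal operators, with $\bS$ the occupied sites and $\bar\bS$ the empty sites in $\{0,\ldots,L-1\}$. We have proved that, with the phases of the eigenstates fixed by (\ref{rec}),
\beq\label{JW}
a_n=\sum_{\substack{u_0,\ldots,u_n\\w_1,\ldots,w_n}}\sqrt{B(u_n)}\;\prod_{k=1}^{n}\Big[\sigma_{u_k}\,O(u_k,w_k)\,\sigma^\dagger_{w_k}\,U(w_k,u_{k-1})\Big]\;\sigma_{u_0}\sqrt{A(u_0)}.
\eeq
The factors are ordered with $k$ increasing from right to left. All indices run from 0 to $L-1$, and the formula holds on every state with $\max\bS<L-1$. This is the map asked for in \cite{DEV}.

As an illustration, take $\la=(3,2,1)$, so that $\bS=\{0,2\}$. The two nonzero terms of (\ref{JW}) for $\langle\{1\}|a_1|\{0,2\}\rangle$ have $(u_0,w_1,u_1)=(0,1,2)$ and $(2,1,0)$. They equal $-1/(2\sqrt3)$ and $-3/(2\sqrt3)$. Their sum $-2/\sqrt3$ agrees with the two-particle Laughlin state $\Psi_{(3,2,1)}=(\ad_0\ad_2-a_1^{\dagger2})|0\rangle$, whose squared norm is 3, in accordance with (\ref{GGnorm}).

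\section{Relation to classical invariant manifolds}

It was suggested in \cite{DE1} that families of GG eigenvectors should correspond to the invariant manifolds of rational solutions \cite{GG}, and multisoliton coherent states underlie the basis of \cite{DE2}. The Macdonald description gives an exact statement at every $g$. Let $\mathcal V_d$ consist of the configurations
\beq
\alpha_n=c_0\delta_{n0}+\sum_{r=1}^Rc_r\zeta_r^n,\qquad\beta_m=\frac g{\sqrt m}\sum_{r=1}^R\zeta_r^m,\qquad|\zeta_r|<1,
\eeq
where $c_r$ are now complex numbers, and $d=2R+1$, or $d=2R$ if $c_0$ is set to zero. At $g=0$ these are the classical invariant manifolds. We claim that the coherent states $\exp(\sum\alpha_n\ad_n+\sum\beta_m\bd_m)|0\rangle$ on $\mathcal V_d$ span precisely the eigenstates with at most $d$ rows.

The overlap of a coherent state with $\Psi_\la$ is the polynomial $\Psi_\la(\alpha,\beta)$ obtained by replacing $\ad_n,\bd_m$ with $\alpha_n,\beta_m$. Put $\delta=\sqrt{\ep/2}$, and consider the $d$ variables
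\beq
x_{2r-1}=\sqrt{-\zeta_r}+\delta c_r/2,\qquad x_{2r}=-\sqrt{-\zeta_r}+\delta c_r/2,\qquad x_{2R+1}=\delta c_0.
\eeq
Their power sums satisfy $(-1)^np_{2n+1}/\nu_{2n+1}\to\alpha_n$ and $(-1)^mp_{2m}/\nu_{2m}\to\beta_m$. Hence, on $\mathcal V_d$,
\beq
\Psi_\la(\alpha,\beta)=\lim_{\ep\to0}\delta^{-N}P_\la(x_1,\ldots,x_d),
\eeq
which vanishes if $\la$ has more than $d$ rows.

Otherwise, order the terms by their degree in $(x_1,x_2)$, then in $(x_3,x_4)$, and so on. By the tableau formula \cite[VI.(7.13$'$)]{Mac}, whose weights for a given row do not depend on the rows above it, the leading part of $P_\la$ is $x_{2R+1}^{\la_{2R+1}}\prod_rP_{(\la_{2r-1},\la_{2r})}(x_{2r-1},x_{2r})$. In two variables, $P_{(k+n,k)}=(x_1x_2)^kP_{(n)}$, while $\Psi_{(n)}=\alpha_0^n$ by (\ref{norm}) and (\ref{ladder}). Counting $c_r$ with degree 1 and $\zeta_r$ with degree 2, we obtain
\beq\label{lead}
\Psi_\la\big|_{\mathcal V_d}=c_0^{\la_{2R+1}}\prod_{r=1}^Rc_r^{\la_{2r-1}-\la_{2r}}\zeta_r^{\la_{2r}}+\text{lower terms}.
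\eeq
These restrictions are linearly independent, which proves the claim. For strict $\la$, both the vanishing and (\ref{lead}) extend to $g=0$ by continuity.

At $N=0$, we have $\la=(\mu_1,\mu_1,\mu_2,\mu_2,\ldots)$. The $\Psi_\la$ are then symmetric polynomials in $\zeta_r$ with leading monomials $\prod_r\zeta_r^{\mu_r}$, orthogonal in the scalar product where $\sum_r\zeta_r^m$ has squared norm $m/g^2$. They are therefore the Jack polynomials with parameter $1/g^2$, in agreement with \cite{NS}.

\section{Conclusions}

The GG Hamiltonian and the quantum Benjamin-Ono Hamiltonian belong to a single solvable field theory, (\ref{Hg}) together with (\ref{Hming}), which arises from the Macdonald operator near $(q,t)=(1,-1)$. We have obtained its spectrum (\ref{E})--(\ref{Emin}), its eigenvectors and their norms (\ref{norm}), its conserved hierarchies (\ref{GY}), its time evolution (\ref{explicit}) and its form factors (\ref{FF}). For the GG Hamiltonian itself, this yields the closed eigenvector formulas (\ref{SYT}) and (\ref{GGMac}) and the fermionization (\ref{JW}).

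Any correlation function of the modes in an eigenstate is now a finite sum of explicit terms. We have not analyzed these sums at large $N$ and $M$, which is the regime where the turbulent cascades of the classical equation should appear. It would also be interesting to repeat the construction with $t$ approaching other roots of unity.

\appendix

\section{The Lax equation}\label{appLax}

Normal ordering gives $H_g=\binom N2-M+\sum_{m\ge1}R_m^\dagger R_m$. With $\mathbb R_m=R_m+S^{\dagger m}$ and $\sum_{m\ge1}S^mS^{\dagger m}=D$, this implies
\beq
\HH=\binom{N+1}2-(M+D)+\sum_{m\ge1}\mathbb R_m^\dagger\mathbb R_m.
\eeq
The first two terms commute with $\cL$. Hence $[\HH,\cL]=X-X^\dagger$, where $X=\sum_m\mathbb R_m^\dagger[\mathbb R_m,\cL]$.

Write $\Gamma_{nl}=\sum_k\ad_{l+k}a_{n+k}$, and let $\theta$ denote the indicator of a condition. Then
\begin{align*}
[\rho_m,\Gamma_{nl}]&=\theta(l\ge m)\,\Gamma_{n,l-m}+\theta(l<m)\,\rho_{n+m-l}-\Gamma_{n+m,l},\\
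[S^{\dagger m},\Gamma]_{nl}&=\Gamma_{n+m,l}-\theta(l\ge m)\,\Gamma_{n,l-m}.
\end{align*}
The commutator of $S^{\dagger m}$ with the matrix $v_{n-l}$ has entries $\theta(l<m)\,v_{n+m-l}$. Also, $[v_m,v_{n-l}]=g^2m\,\delta_{l,n+m}$ and $[S^{\dagger m},D]=mS^{\dagger m}$. Adding these up,
\beq
[\mathbb R_m,\cL]_{nl}=\theta(l<m)\,R_{n+m-l}+m\,\delta_{l,n+m}.
\eeq
Multiplying by $R_m^\dagger+S^m$ and summing over $m$, we get
\beq
X_{nl}=\sum_{k\ge1}R^\dagger_{l+k}R_{n+k}+|n-l|\,R_{n-l}+\binom{n+1}2\delta_{nl}.
\eeq
This operator is Hermitian, which proves (\ref{Laxeq}).

\section{Proof that $[\Hg,\tilde J]=0$}\label{appBO}

All indices in this appendix are positive. Split (\ref{Jt}) as $\tilde J=C+Q$, with $C$ the first sum, and split (\ref{Hming}) as $H_{\min}+H_2+H_++H_-+H_{BO}$, where
$$
H_2=-g^2\sum n(n-1)\ad_na_n,\qquad H_+=2\sum n\,v_m^\dagger\ad_na_{n+m},\qquad H_-=H_+^\dagger.
$$
The identity $[H_{\min},C]=0$ is proved in \cite{DE1}, in the section on ladder operators. Evidently $[H_{BO},C]=0$. In $[H_-,C]$, the contraction with the creation operator of $C$ cancels the two contractions with its annihilation operators. The remaining commutators are
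\begin{align*}
[H_+,C]&=2\sum_{m+n=k+l}\min(m,n,k,l)\,v_m^\dagger\ad_na_ka_l,\\
[H_2,C]&=-2g^2\sum kl\,\ad_{k+l}a_ka_l,\\
[H_{\min},Q]&=-2\sum_{m+n=k+l}\min(m,n,k,l)\,v_m^\dagger\ad_na_ka_l-\sum m^2v_m^\dagger a_m,\\
[H_2,Q]&=g^2\sum m(m-1)\,v_m^\dagger a_m,\\
[H_+,Q]&=-\sum(k+m)\,v_k^\dagger v_m^\dagger a_{k+m},\\
[H_-,Q]&=-2\sum k\,v^\dagger_{k+m}v_ma_k+2g^2\sum kl\,\ad_{k+l}a_ka_l,\\
[H_{BO},Q]&=\sum(k+m)\,v_k^\dagger v_m^\dagger a_{k+m}+2\sum k\,v^\dagger_{k+m}v_ma_k+\sum\left[m^2-g^2m(m-1)\right]v_m^\dagger a_m.
\end{align*}
In the first line we have used $n-\max(k-m,0)-\max(l-m,0)=\min(m,n,k,l)$ for $m+n=k+l$. The seven lines add up to zero.

\end{document}
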